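# Exact fluctuations of the entropy production of a pacemaker in large-scale phase turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the generalized entropy production of a pacemaker in the Kardar-Parisi-Zhang equation, the conjectured large-scale description of phase turbulence. We prove its fluctuation theorem in the steady state for every system size and pacemaker strength. For a wide entraining pacemaker in a much larger ring, we then determine the entire large deviation function at arbitrary noise strength and nonlinearity. This function is independent of the shape of the pacemaker and is linear between the mean and its negative. The mean is proportional to the 3/2 power of the pacemaker strength.

---

A system held away from equilibrium produces entropy at a positive mean rate, but the amount produced in a finite time fluctuates and can be negative. The fluctuation theorem [1,2] fixes the ratio of the probabilities of opposite values. It leaves the probabilities themselves undetermined, and they are rarely known for nonlinear extended systems.

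Sasa [3] found numerically that a fluctuation theorem also holds for a generalized entropy production in phase turbulence driven by a pacemaker, with a mean quadratic in the pacemaker strength. He explained the symmetry through the Yakhot conjecture [4], which replaces the Kuramoto equation at large scales by the Kardar-Parisi-Zhang (KPZ) equation [5]. His system was much smaller than the length at which KPZ scaling sets in, and he posed the extension to this anomalous region as an open problem. In this paper, we solve that problem for the KPZ equation with a smooth entraining pacemaker. We obtain the large deviation function itself, in addition to its symmetry.

We begin with the model. On a ring of length $L$, the phase obeys

$$
\partial_t\phi-\nu\partial_x^2\phi+\frac\lambda2(\partial_x\phi)^2=\epsilon\omega(x)+\xi ,\tag{1}
$$

where $\xi$ is space-time white noise of intensity $2D$. The generalized entropy production of Ref. [3] is $\Sigma_\tau=-(\epsilon\nu/D)\int_0^\tau dt\int dx\,\omega\,\partial_x^2\phi$. We measure length in units of $\ell=4\nu^3/\lambda^2D$ and time in units of $t_0=\ell^2/2\nu$. With $h=-\lambda\phi/2\nu$ and $V=-\lambda\epsilon t_0\omega/2\nu$, we have

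$$
\partial_th=\tfrac12\partial_x^2h+\tfrac12(\partial_xh)^2+V+\xi,\qquad 
\Sigma_\tau=-\int_0^\tau dt\int dx\,V''h ,\tag{2}
$$

with noise of unit intensity. We assume that $V$ is smooth. Equation (2) means that $Z=e^h$ solves the Itô equation

$$
\partial_tZ=\tfrac12\partial_x^2Z+\left(V+\tfrac1{24}\right)Z+Z\xi .\tag{3}
$$

The constant $1/24$ sets the frequency of the undisturbed infinite medium to zero.

The initial law may be any law for which $\operatorname{osc}h=\max h-\min h$ has all exponential moments. This class contains the Brownian bridge, which is stationary for $V=0$. We will see that it also contains the steady state with the pacemaker, which exists and is unique [6]. Let $b(t)=\int_0^1h(t,x)dx$ and $\Delta b=b(\tau)-b(0)$, so that $\Delta b/\tau$ is the observed frequency. We define

$$
g_\tau(\alpha,n)=\frac1\tau\log\left\langle e^{-\alpha\Sigma_\tau+n\Delta b}\right\rangle .\tag{4}
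$$

Our first result is the steady-state fluctuation theorem. *For every $L$, every smooth $V$, every such initial law, and all real $\alpha,n$,*

$$
\lim_{\tau\to\infty}\left[g_\tau(\alpha,n)-g_\tau(1-\alpha,n)\right]=0 .\tag{5}
$$

Our main result concerns the anomalous region. Let $V(x)=v(x/H)$, where $v\ge0$ is smooth, supported in $[-1,1]$, nondecreasing for $x<0$ and nonincreasing for $x>0$. We write $v(0)=m^2/2$ with arbitrary $m>0$. The symbol $\operatorname{Lim}$ denotes $\tau\to\infty$, then $L\to\infty$, then $H\to\infty$. We take $L$ and $H$ to be integers, and each inner limit may be read as an upper or a lower limit. Set $\sigma=\frac23m^3$.

*For every initial law in the above class, $\operatorname{Lim}\langle\Sigma_\tau\rangle/\tau=\sigma$ and*

$$
\operatorname{Lim}g_\tau(\alpha,0)=
\begin{cases}
-\sigma\min(\alpha,1-\alpha), & 0\le\alpha\le1,\\[1mm]
\sigma\,\dfrac{\alpha(\alpha-1)}{\sqrt{|2\alpha-1|}}, & \text{otherwise}.
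\end{cases}\tag{6}
$$

*For every open interval $\mathcal O$, we have $\operatorname{Lim}\tau^{-1}\log P(\Sigma_\tau/\tau\in\mathcal O)=-\inf_{\mathcal O}I$. The function $I$ is determined by $I(-s)-I(s)=s$ and*

$$
I(s)=\frac{\sigma-s}2\quad(|s|\le\sigma),\qquad 
I(-s)^{2/3}-I(s)^{2/3}=\sigma^{2/3}\quad(s\ge\sigma).\tag{7}
$$

We in fact determine the joint generating function. For a frequency $E\ge m^2/2$, define

$$
M=\sqrt{2E},\qquad\mu=\sqrt{2E-m^2},\qquad W=\tfrac23(M^3-\mu^3).
$$

*Then $\operatorname{Lim}g_\tau(\alpha,n)=\sup_{s,E}[-\alpha s+nE-\mathcal I(s,E)]$, where*

$$
\mathcal I(s,E)=\frac{M^3+\mu^3}3-\frac s2\qquad\text{for }E\ge\frac{m^2}2,\ |s|\le W,\tag{8}
$$

*and $\mathcal I=\infty$ otherwise.*

In the original units, with $\max\omega=1$ and $\lambda\epsilon<0$, the mean rate is

$$
\sigma=\frac{4\sqrt2}{3}\,\frac{\nu}{D}\,\frac{|\epsilon|^{3/2}}{|\lambda|^{1/2}} .\tag{9}
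$$

For comparison, the linear equation $\lambda=0$ gives a Gaussian distribution with a mean proportional to $\epsilon^2H$. The nonlinearity removes the dependence on $H$, changes the exponent, and produces a corner in (6) at $\alpha=1/2$.

We now turn to the derivation, starting with four known facts. Divide time into blocks of duration $T$. Let $\mathcal Z(y,x)$ be the propagator of (3) from $y$ to $x$ over one block. Propagators of disjoint blocks are independent. Let $J_i=[i,i+1]$, and let $A_{ij}$ and $a_{ij}$ be the supremum and infimum of $\mathcal Z$ on $J_i\times J_j$. Distances $|i-j|$ are measured on the ring, and $\|\cdot\|_p$ is the $L^p$ norm over the noise.

(A) On the line with $V=0$, for every real $n>0$,

$$
\lim_{T\to\infty}\frac1T\log\langle\mathcal Z(0,0)^n\rangle=\frac{n^3}{24},\qquad
\limsup_{T\to\infty}\frac1T\log\langle\mathcal Z(0,0)^{-n}\rangle\le0 .
$$

The first statement is Theorem 1.1 of Ref. [7]. The second follows by integrating the bound $P(\log\mathcal Z(0,0)\le-T^{1/3}y)\le3e^{-cy^{5/2}}$, valid for $T\ge1$ and large $y$ [8].

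(B) On the line with $V=0$, the law of the field $\mathcal Z(y,x)e^{(x-y)^2/2T}$ is invariant under separate shifts of $x$ and $y$ [9].

(C) Fix $T$, $q>0$ and a bound on $|V|$. Then $\langle A_{ij}^q\rangle\le Ce^{-c|i-j|^2}$, and $\langle a_{ij}^{-q}\rangle$ is bounded in terms of $|i-j|$, uniformly in $L$. The propagator is increasing in $V$. Suppose that $L\to\infty$ and that $V$ tends to a constant $V_0$ on bounded neighborhoods of $J_i$. Then, for fixed $j-i$, the propagator on $J_i\times J_j$ converges in law and in all moments to $e^{TV_0}$ times that of the line with $V=0$. Finally, at fixed $L$, the exponential moments of $\max_x|h|$ for the solution started from $h=0$ are bounded on bounded time intervals.

These estimates are standard on the line [9] and on a fixed ring [6,10]. For uniformity in $L$, write $\mathcal Z$ as a sum over windings. The chaos expansion bounds the moments and Hölder increments of each term, relative to its heat kernel, using only the periodic heat kernel. The latter is bounded uniformly in $L\ge1$, so Kolmogorov's criterion gives the bound on $A_{ij}$. Since $\log\mathcal Z$ is convex in the noise, the Gaussian quantile of its distribution function is concave [11]. The first two moments of $\mathcal Z$ then give a uniform Gaussian lower tail for $\log\mathcal Z$, and Kolmogorov's criterion applies to $1/\mathcal Z$. The convergence holds because Feynman-Kac paths that travel less than $R<L/2-1$ see the same noise on the ring and on the line, while the others have mean weight $O(e^{-cR^2})$.

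(D) For $V=0$ and Brownian bridge initial data, the law of $h$, modulo an additive constant, is invariant under $(\Theta h)(t,x)=-h(\tau-t,x)$. For smooth $f$,

$$
\int_0^\tau dt\int f\xi=\int f\,[h(\tau)-h(0)]-\frac12\int_0^\tau dt\int f''h-\mathcal A(f).
$$

Here $\mathcal A(f)$ is the limit of the renormalized, spatially mollified integrals of $\frac12f(\partial_xh)^2$, so it is even under $\Theta$. This is the time reversal and uniqueness theorem for energy solutions [12]. The spatial mean of $\xi$ is independent of $\partial_xh$ and is reversed separately.

We need (A) also for $A_{00}$ and $a_{00}$. On the line with $V=0$ and $T\ge3$, split off the first and last units of time. Let $\Omega_{kl}$ be the integral of the middle propagator over $J_k\times J_l$. Then

$$
a_{00}\ge a^{(1)}_{00}\,\Omega_{00}\,a^{(2)}_{00},\qquad 
A_{00}\le\sum_{k,l}A^{(1)}_{0k}\,\Omega_{kl}\,A^{(2)}_{l0},
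$$

with independent factors in each product. By (B), $\Omega_{kl}$ is stochastically smaller than $e^{1/2}\Omega_{00}$. The Gaussian decay in (C) therefore gives $\langle A_{00}^n\rangle\le C\langle\Omega_{00}^n\rangle\le C'\langle a_{00}^n\rangle$ for $n>0$, with constants independent of $T$. Using (A) and (B), we obtain

$$
\langle a_{00}^n\rangle=e^{Tn^3/24+o(T)},\qquad
\langle A_{ij}^n\rangle\le e^{Tn^3/24+o(T)}\,e^{-n(|i-j|^2-2|i-j|)/2T}.\tag{10}
$$

Let us derive (5). For Brownian bridge initial data, the Cameron-Martin theorem gives the density of the path measure with the pacemaker, relative to that without it, as $\exp(\iint V\xi-\tau\int V^2/2)$. By (D), the value of $\iint V\xi$ on $h$ exceeds its value on $\Theta h$ by $\Sigma_\tau$. Hence, for every nonnegative path functional $F$,

$$
\langle F(\Theta h)\,e^{-\Sigma_\tau}\rangle=\langle F(h)\rangle .\tag{11}
$$

Since $\Sigma_\tau$ is odd and $\Delta b$ is even under $\Theta$, (5) holds for this ensemble at every $\tau$. It remains to change the initial law.

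Let $K(t)$ be twice the supremum of $|\log\mathcal Z|$ for the interval $[t-1,t]$. For $t\ge1$, we have $\operatorname{osc}h(t)\le K(t)$ for any initial data. By (C), $K(t)$ has all exponential moments, so the steady state belongs to our class. Values of $K$ at least one time unit apart are independent. Jensen's inequality then shows that $g_\tau$ is locally bounded, uniformly in $\tau\ge1$. Being convex, it is also uniformly locally Lipschitz.

We call a random variable a *boundary term* if each of its exponential moments is bounded in $\tau$ at fixed $L$ and $V$. By Hölder's inequality with exponent close to one, adding a boundary term to the exponent in (4) changes $g_\tau$ by $o(1)$. In particular, we may take $\tau$ to be a multiple of $T$.

Now let $h$ and $h^\flat$ be two solutions with the same noise and deterministic initial data, normalized by $b(0)=0$. Put $\kappa=\operatorname{osc}h(0)+\operatorname{osc}h^\flat(0)$. By comparison, $|h-h^\flat|\le\kappa$ at all times. Let $\theta(t)$ increase from $0$ according to $\dot\theta=\min(\theta,1-\theta)+e^{-\kappa}$ and stop at $1$, which it reaches at a time $t_\kappa\le2\kappa+1$.

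The function $\tilde Z=(1-\theta)Z+\theta Z^\flat$ solves (3) with noise $\xi+\zeta$, where $\zeta=\dot\theta(Z^\flat-Z)/\tilde Z$. Our choice of $\theta$ ensures $|\zeta|\le1$. Thus $\tilde Z$ has the law of $Z$ after a Girsanov change of measure, whose density has $q$th moment at most $e^{q^2Lt_\kappa/2}$.

After time $t_\kappa$, we have $\tilde Z=Z^\flat$. The values of $X=-\alpha\Sigma_\tau+n\Delta b$ on these two paths therefore differ by at most $|n|\kappa+C\int_0^{t_\kappa}(\operatorname{osc}h+\operatorname{osc}h^\flat)dt$. Hölder's inequality gives, for each $p>1$,

$$
\langle e^{X}\rangle_{h(0)}\le e^{C(1+\kappa)}\,\langle e^{pX}\rangle_{h^\flat(0)}^{1/p},\tag{12}
$$

with $C$ independent of $\tau$ and of the initial data. Integrating over the initial data and letting $p\downarrow1$, we find that the functions $g_\tau$ for any two laws in our class differ by $o(1)$. This proves (5). It also allows us to use Brownian bridge initial data in computing $\operatorname{Lim}g_\tau$.

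We next reduce (8) to three inequalities. Any iterated upper or lower limit is attained along a sequence of triples $(\tau,L,H)$ that increases as rapidly as we wish. Let $G$ be a limit of $g_\tau$ along such a sequence. We will show that

$$
G(\alpha,-n)\le\int_{-1}^1\left(\frac{\alpha^2v'^2}{2Q}-Qv\right)dx,\qquad n=\int_{-1}^1Q\,dx,\tag{13}
$$

for every continuous $Q>0$ and real $\alpha$, that

$$
G(0,n)\ge\frac{nm^2}2+\frac{n^3}{24}\qquad(n>0),\tag{14}
$$

and that

$$
G\left(\tfrac12,M+\mu\right)\le\frac{\mu m^2}2+\frac{M^3+\mu^3}6\qquad(\mu>0,\ M^2=m^2+\mu^2).\tag{15}
$$

The upper bounds apply on a set whose convex hull is the whole plane. Hence a subsequence converges to a finite convex $G$, and it suffices to identify $G^*(s,E)=\sup_{\alpha,n}[-\alpha s+nE-G(\alpha,n)]$.

Taking $\alpha=0$ in (13) and concentrating $Q$ at the origin gives $G^*=\infty$ for $E<m^2/2$. For $E>m^2/2$, let $Q$ decrease to $|\alpha v'|/\sqrt{2(E-v)}$. Because $v$ is monotone on each side of the origin,

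$$
\int|v'|\sqrt{2(E-v)}\,dx=W .
$$

The bound in (13) therefore becomes $|\alpha|W-nE$. Sending $|\alpha|\to\infty$, we find $G^*=\infty$ for $|s|>W$. Inequality (15) gives $G^*(s,E)\ge(M^3+\mu^3)/3-s/2$. Letting $\mu\downarrow0$ in these choices covers $E=m^2/2$. Thus $G^*\ge\mathcal I$.

For the converse, write $\mathcal I=\frac23\mu^3+(W-s)/2$ and fix $\mu_0>0$. The function $2\mu_0E-\mathcal I$ has its unique maximum at $\mu=\mu_0$, $s=W$, where it equals $\mu_0m^2+\mu_0^3/3$. The maximum of $2\mu_0E-G^*$ is attained and equals $G(0,2\mu_0)$, which is at least this large by (14). Therefore $G^*=\mathcal I$ at $s=W$.

Equation (5) gives $G^*(-s,E)=G^*(s,E)+s$, so equality also holds at $s=-W$. Since $G^*$ is convex and $\mathcal I$ is linear in $s$, equality holds in between. It extends to $\mu=0$ by lower semicontinuity. This proves (8).

Minimizing (8) over $E$ gives (7). Moreover,

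$$
G(\alpha,0)=\tfrac13\sup_{\mu\ge0}\left[\,|2\alpha-1|(M^3-\mu^3)-M^3-\mu^3\right].
$$

The supremum is at $\mu=0$ for $0\le\alpha\le1$, and at $(1-\alpha)\mu=-\alpha M$ for $\alpha<0$. With the symmetry, this gives (6). Its derivative at $\alpha=0$ is $-\sigma$, which gives the mean.

The Gärtner-Ellis theorem [13] supplies the large deviation upper bound, and the lower bound for $|s|\ge\sigma$. For $s=(1-2\chi)\sigma$ with $0<\chi<1$, require a rate close to $-\sigma$ during $[0,\chi\tau]$. The exponential cost is $\chi\sigma$. For any $\eta>0$, the probability that $\operatorname{osc}h(\chi\tau)>\eta\tau$ is superexponentially small. Choose $\eta$ small, depending on $L$. Then (12) and Chebyshev's inequality show that the rate in the remaining time is close to $\sigma$ with conditional probability tending to one. The total cost is $\chi\sigma=(\sigma-s)/2$, as required.

It remains to prove (13)–(15). A prime on a dynamical quantity now denotes its value at the end of a block. The symbol $\delta$ denotes an error that can be made arbitrarily small by taking $T$, then $H$, then $L$ large.

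Inequality (14) is the simplest. Put $z_i=\int_{J_i}Z\,dx$. Then $z_0'\ge a_{00}z_0$, and $V\to m^2/2$ near the origin as $H\to\infty$. By (C) and (10), $\langle a_{00}^n\rangle\ge e^{T(nm^2/2+n^3/24-\delta)}$. Multiplying over blocks gives (14), because $\log z_0-b$ is a boundary term.

To prove (13), let $f(x)=Q(x/H)/H$ on $[-H,H]$ and $f_1=f+\alpha TV''$. Both have integral $n$, and $f/2\le f_1\le2f$ for large $H$. The increasing map $y(x)$ that carries $f$ to $f_1$ satisfies

$$
y(x)-x=-\alpha T\,\frac{v'(x/H)}{Q(x/H)}+o(1)
$$

uniformly as $H\to\infty$. Let $k(x,\cdot)$ be $f_1$ restricted to the cell containing $y(x)$ and normalized to integral one. Then $\int f(x)k(x,y)dx=f_1(y)$, and $k\le C_Q$ with $C_Q$ depending only on $Q$. Jensen's inequality gives

$$
h'(x)\ge\int k(x,y)\left[h(y)+\log\mathcal Z(y,x)\right]dy-\log C_Q .
$$

Integrating against $f$, we obtain

$$
\alpha T\int V''h-\int f\,(h'-h)\le-\iint fk\log\mathcal Z+n\log C_Q .\tag{16}
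$$

The right side depends only on the noise in the block. Write $\log\mathcal Z$ as $TV(x)-(x-y)^2/2T$ plus a remainder. By (A)–(C), the mean of $e^{-n\times\text{remainder}}$ is at most $e^{\delta T}$, uniformly on the support of $k$. Apply Jensen's inequality with the probability density $fk/n$. The exponential of the right side of (16) then has mean at most

$$
\exp\left\{T\left[\int\left(\frac{\alpha^2v'^2}{2Q}-Qv\right)dx+\delta\right]\right\}.
$$

Sum (16) over consecutive blocks and average over the starting time of the first block in $[0,T]$. The left side becomes $-\alpha\Sigma_\tau-n\Delta b$ up to a boundary term. Independence of the blocks, and Jensen's inequality for the last average, give (13).

The proof of (15) rests on the following observation. At each time, the phase opposite the pacemaker is ahead of the phase at the pacemaker either on the path or on its reversal. We show that being ahead has a definite exponential cost, and then combine the two paths by (11).

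Fix $\mu>0$ and $M=\sqrt{m^2+\mu^2}$. With $r_i=z_ie^{-b}$ and $d_i=1+|i|$, define

$$
\Phi_1=\sum_id_i^{-2}r_i^{2\mu},\qquad\Phi_2=\sum_id_i\,r_i^{2M}.
$$

Both are at least one, since $r_0\ge1$ by Jensen's inequality. To each block we assign two weights,

$$
w_1=e^{2\mu(b'-b)-T(\mu m^2+\mu^3/3)},\qquad w_2=e^{2M(b'-b)-TM^3/3}.
$$

Until (22), averages are conditional on the state at the start of the block. Constants $C$ may depend on $T$ and $H$, but not on $L$ or the state.

We have $z_j'\le\sum_iA_{ij}z_i$ and $\sum_id_i^{-2}\le3$. Thus, for $n>0$ and $|\gamma|\le2$,

$$
\sum_jd_j^\gamma(z_j')^n\le\sum_id_i^\gamma z_i^n\,Y_i(n),\qquad 
Y_i(n)=3^n\sum_jd_{i-j}^{2n+2}A_{ij}^n .\tag{17}
$$

Jensen's inequality also gives $b'-b\ge B:=\iint_{J_0\times J_0}\log\mathcal Z$. By (A)–(C) and (10), for any given finite set of exponents $n>0$ and $p\ge1$,

$$
\|e^{-nB}\|_p\le e^{T(-nm^2/2+\delta)},\qquad
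\|Y_i(n)\|_p\le e^{T\left(\frac{nm^2}2\mathbf 1_{|i|\le R}+\frac{p^2n^3}{24}+\delta\right)} .\tag{18}
$$

Here $R$ is chosen large after $T$ and $H$, and is independent of $L$. For $|i|>R$ we used the convergence to the line with $V=0$, and for $|i|\le R$ we used $V\le m^2/2$. The sum over $j$ contributes only a power of $T$. Equations (17) and (18) give $\langle w_1\Phi_1'\rangle\le e^{\delta T}\Phi_1$.

To estimate $\Phi_2'$, split the initial $Z$ into its parts in the cells $|i|\le R$ and $|i|>R$. The first part also bounds $e^{b'}$ from below, by $\min_{|i|\le R}a_{i0}\sum_{|i|\le R}z_i$. Hence

$$
\Phi_2'\le2^{2M}\Big[\Gamma_R+e^{-2M(b'-b)}\sum_{|i|>R}d_ir_i^{2M}Y_i(2M)\Big],\qquad
\Gamma_R=\sum_jd_j\left(\frac{\max_{|i|\le R}A_{ij}}{\min_{|i|\le R}a_{i0}}\right)^{2M}.
$$

All moments of $\Gamma_R$ are bounded uniformly in $L$. So $\langle w_1\Gamma_R\rangle\le\|\Gamma_R\|_2\|w_1\Phi_1'\|_2\le C\Phi_1$.

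In the second term, multiplied by $w_1$, we use $b'-b\ge B$ and Hölder's inequality with $p$ close to one. By (18), its mean is at most

$$
\Phi_2\exp\left\{T\left[\tfrac13(M^3-\mu^3)-Mm^2+\delta\right]\right\}\le e^{\delta T}\Phi_2,
$$

because $M^3-\mu^3\le\frac32Mm^2$. We have shown that $\langle w_1\Phi_2'\rangle\le e^{\delta T}\Phi_2+C_1\Phi_1$ for some $C_1$. With $\Psi=\Phi_2+C_1\Phi_1$, and absorbing a factor $2$ into $e^{\delta T}$,

$$
\langle w_1\Psi'\rangle\le e^{\delta T}\Psi\quad\text{for every state}.\tag{19}
$$

For the second weight, note that $C_1\Phi_1'\le3C_1(\Phi_2')^{\mu/M}\le\Phi_2'+C$. Equations (17), (18) and (C) give

$$
\langle w_2\Phi_2'\rangle\le e^{\delta T}\Phi_2+C\sum_{|i|\le R}d_ir_i^{2M},\qquad
\langle w_2\rangle\le C\sum_ie^{-c|i|^2}r_i^{2M}.
$$

Put $N=\sum_{|i|\le R'}d_ir_i^{2M}$. For sufficiently large $R'\ge R$, these bounds yield $\langle w_2\Psi'\rangle\le e^{\delta T}\Phi_2+C_2N$. Consequently,

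$$
\langle w_2\Psi'\rangle\le e^{\delta T}\Psi\quad\text{if }C_2N\le\Phi_2 .\tag{20}
$$

For every state, (17), $b'-b\ge B$ and $\Phi_1'\le3\Phi_2'$ also give the cruder bounds

$$
\|(w_1+w_2)\Psi'\|_2\le C_3\Psi,\qquad\langle\Phi_2'\rangle\le C\Phi_2 ,\tag{21}
$$

where we take $C_3\ge1$.

Call a state *bad* if $\Phi_2\ge\sqrt L$ and $C_2N>\Phi_2$. We claim that a block ends in a bad state with probability at most $\pi_L$, where $\pi_L\to0$ uniformly in the starting state. To see this, split the initial $Z$ at a radius $R''$. In the outer part, use $z_i\le z_i'/a_{ii}$ and $(r_i')^{2M}\le\Phi_2'$. This gives

$$
N'\le2^{2M}\left(\Gamma_{R''}+\eta\,\Phi_2'\right),\qquad
\eta=\sum_{|j|\le R'}d_j\Big(\sum_{|i|>R''}\frac{A_{ij}}{a_{ii}}\Big)^{2M}.
$$

A bad final state requires $2^{2M}C_2\eta>1/2$ or $2^{2M}C_2\Gamma_{R''}>\sqrt L/2$. By (C), the first event is improbable for large $R''$, uniformly in $L$. The second is then improbable for large $L$. This proves the claim.

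Let $\tilde\Psi$ equal $C_3\Psi$ on bad states and $\Psi$ otherwise, and define

$$
U=w_1+w_2\,\mathbf 1\{\max(\Phi_2,\Phi_2')\ge L/2\}.
$$

By (21) and the Cauchy-Schwarz inequality, $\langle U\tilde\Psi'\rangle\le\langle U\Psi'\rangle+C_3^2\sqrt{\pi_L}\,\Psi$. There are three cases for the starting state. If it is bad, (21) gives $\langle U\Psi'\rangle\le\tilde\Psi$. If $C_2N\le\Phi_2$, then (19) and (20) apply. Otherwise $\Phi_2<\sqrt L$, and the event in $U$ has probability at most $C/\sqrt L$ by (21). Its contribution to $\langle U\Psi'\rangle$ is then at most $CL^{-1/4}\Psi$, and (19) bounds the rest.

In all cases, $\langle U\tilde\Psi'\rangle\le e^{\delta T}\tilde\Psi$ for large $L$. Since $\tilde\Psi\ge1$, iteration gives

$$
\Big\langle\prod_{\rm blocks}U\Big\rangle\le e^{\delta\tau}\langle\tilde\Psi(0)\rangle .\tag{22}
$$

Finally, let $J_*$ be the cell opposite the origin. If $\int_{J_*}h\ge b$ at the start of a block, then $r_*\ge1$ and $\Phi_2\ge L/2$. If not, the reversed path $\Theta h$ has this property at the end of the corresponding block. Let $\hat U$ be the weight of that block on $\Theta h$. The increment $b'-b$ is the same on both paths, so $U\hat U\ge w_1w_2$ in every block. The Cauchy-Schwarz inequality and (11) yield

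$$
\Big\langle e^{-\Sigma_\tau/2}\prod\sqrt{w_1w_2}\Big\rangle
\le\Big\langle\prod U\Big\rangle^{1/2}\Big\langle e^{-\Sigma_\tau}\prod\hat U\Big\rangle^{1/2}
=\Big\langle\prod U\Big\rangle .
$$

Together with (22), this is (15). The proof is complete.

We add some remarks.

The formulas have an interpretation that was not used in the proof. The pacemaker emits waves of wavenumber $m$, which collide on the opposite side of the ring in a shock that dissipates at rate $\frac23m^3$. Rates between $-\sigma$ and $\sigma$ arise when the system divides its time between this state and its time reversal. Rates above $\sigma$ require an antishock inside the pacemaker, which raises the frequency at a cost $\frac23\mu^3$. Assigning such a cost to antishocks is the idea of Jensen and Varadhan [14], which Bodineau and Derrida applied to current fluctuations on a homogeneous ring [15]. It guided us to (8), but our derivation assumes neither their functional nor weak noise.

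The finite-time identity (11) follows the standard argument for stochastic dynamics [2], and the fluctuation theorem for (1) was stated without proof in Ref. [3]. The passage to the steady state needs an argument, because boundary terms can destroy the symmetry on unbounded state spaces [16]. For this we adapted the method of coupling by change of measure [17]. Fluctuation relations have also been studied for a discrete KPZ interface [18] and proved for a class of randomly kicked dissipative equations [19]. The closest rigorous work on (2) is that of Gu and Komorowski [6]. They construct the steady state on a fixed ring and bound its density, with estimates that deteriorate as $L$ grows. To our knowledge, (6)–(9) are new.

Our results concern the KPZ equation. They apply to the deterministic Kuramoto equation only insofar as the Yakhot conjecture holds at the level of large deviations, which we have not proved. Equation (5) holds for both signs of $\epsilon$, while (6)–(9) require the entraining sign and a smooth wide profile. The simulations of Ref. [3] used a step profile of fixed width and the opposite sign, so (9) does not conflict with the quadratic law found there. The relation to the Kolmogorov-Sinai entropy suggested in Ref. [3] remains open.

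In summary, we have proved the steady-state fluctuation theorem for a pacemaker in the KPZ equation and determined the large deviations of its entropy production in the anomalous scaling region. The symmetry survives there. The distribution takes the universal non-Gaussian form (7), and the cost of entraining the medium grows as $|\epsilon|^{3/2}$.

---

[1] D. J. Evans, E. G. D. Cohen and G. P. Morriss, Phys. Rev. Lett. **71**, 2401 (1993); G. Gallavotti and E. G. D. Cohen, Phys. Rev. Lett. **74**, 2694 (1995).

[2] J. Kurchan, J. Phys. A **31**, 3719 (1998); J. L. Lebowitz and H. Spohn, J. Stat. Phys. **95**, 333 (1999); C. Maes, J. Stat. Phys. **95**, 367 (1999).

[3] S. Sasa, *A fluctuation theorem for phase turbulence of chemical oscillatory waves*, arXiv preprint (October 2000).

[4] V. Yakhot, Phys. Rev. A **24**, 642 (1981).

[5] M. Kardar, G. Parisi and Y.-C. Zhang, Phys. Rev. Lett. **56**, 889 (1986).

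[6] Y. Gu and T. Komorowski, *The Gaussian structure of a perturbed KPZ*, arXiv:2606.07353.

[7] S. Das and L.-C. Tsai, *Fractional moments of the stochastic heat equation*, arXiv:1910.09271.

[8] I. Corwin and P. Ghosal, *Lower tail of the KPZ equation*, arXiv:1802.03273, Theorem 1.1.

[9] T. Alberts, C. Janjigian, F. Rassoul-Agha and T. Seppäläinen, *The Green's function of the parabolic Anderson model and the continuum directed polymer*, arXiv:2208.11255.

[10] Y. Gu and T. Komorowski, *KPZ on torus: Gaussian fluctuations*, arXiv:2104.13540.

[11] A. Ehrhard, Math. Scand. **53**, 281 (1983); for its use in lower tail bounds, see G. Paouris and P. Valettas, Ann. Probab. **46**, 1441 (2018).

[12] M. Gubinelli and N. Perkowski, *Energy solutions of KPZ are unique*, arXiv:1508.07764, Sec. 2 and the appendix on the periodic case; see also Y. Gu and T. Komorowski, arXiv:2408.14174.

[13] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998), Theorem 2.3.6.

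[14] L. Jensen, Ph.D. thesis, New York University (2000); S. R. S. Varadhan, Adv. Stud. Pure Math. **39**, 1 (2004).

[15] T. Bodineau and B. Derrida, Phys. Rev. E **72**, 066110 (2005).

[16] R. J. Harris, A. Rákos and G. M. Schütz, Europhys. Lett. **75**, 227 (2006).

[17] M. Arnaudon, A. Thalmaier and F.-Y. Wang, Bull. Sci. Math. **130**, 223 (2006).

[18] A. C. Barato, R. Chetrite, H. Hinrichsen and D. Mukamel, *Entropy production and fluctuation relations for a KPZ interface*, arXiv:1008.3463.

[19] V. Jakšić, V. Nersesyan, C.-A. Pillet and A. Shirikyan, *Large deviations and Gallavotti-Cohen principle for dissipative PDE's with rough noise*, arXiv:1312.2964.
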